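\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\le{\leqslant}\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\bN{\mathbb N}\def\bQ{\mathbb Q}\def\bR{\mathbb R}
\def\bT{\mathbb T}\def\bZ{\mathbb Z}
\def\bc{\mathbf c}\def\bh{\mathbf h}\def\bq{\mathbf q}
\def\bs{\mathbf s}\def\bu{\mathbf u}\def\bv{\mathbf v}\def\by{\mathbf y}
\def\bzero{\mathbf 0}
\def\balp{{\boldsymbol\alpha}}\def\bbet{{\boldsymbol\beta}}
\def\bgam{{\boldsymbol\gamma}}\def\bxi{{\boldsymbol\xi}}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cG{\mathcal G}
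\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cR{\mathcal R}
\def\cV{\mathcal V}\def\cZ{\mathcal Z}
\def\vol{\operatorname{vol}}

\begin{document}

\title[One generic entry suffices]
{One generic entry suffices in multiplicative diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix all but one of the entries of a real $m\times n$ matrix. We show that almost every choice of the last entry gives the multiplicative approximation rate of a typical matrix, for any inhomogeneous shift, provided that the rest of its row and the rest of its column are not Liouville vectors. For row and column matrices this condition is also necessary. In the homogeneous case the typical logarithmic rate needs no condition at all, which proves a conjecture of Chow and Technau on dual approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

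How much randomness does a system of linear forms need in order to be multiplicatively approximable at the typical rate? We show that a single random coefficient is enough, whatever the number of forms and of variables.

The question comes from Littlewood's conjecture, which predicts that
\[
\liminf_{q\to\infty} q\,\|q\beta_1\|\cdot\|q\beta_2\|=0
\]
for all real $\beta_1,\beta_2$. Here $\|\cdot\|$ is the distance to $\bZ$. Einsiedler, Katok, and Lindenstrauss \cite{EKL} confined the possible exceptions to a set of Hausdorff dimension zero, but the conjecture is open. The metric theory asks by how much it can be beaten when some of the parameters are random, and the fewer random parameters a theorem uses, the stronger it is.

\subsubsection*{Simultaneous approximation on fibres}

Throughout, $\psi:\bN\to\bR_{>0}$ is non-increasing. Gallagher \cite{Gal} proved that if
\begin{equation}\label{div}
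\sum_{h\ge1}\psi(h)(\log h)^{k-1}=\infty,
\end{equation}
then $\|q\beta_1\|\cdots\|q\beta_k\|<\psi(q)$ has infinitely many solutions for almost every point of $\bR^k$. Beresnevich, Haynes, and Velani \cite{BHV} began the study of this inequality on fibres, where only the last coordinate varies. Following \cite{Cho} and \cite{CT19}, Chow and Technau reached the following statement.

\begin{thm}[Chow--Technau \cite{CT}]\label{thm:CT}
Let $k\ge2$, $\bbet\in\bR^{k-1}$, and $\bgam\in\bR^k$. Suppose that there is a real number $w$, with $w<(k-1)/(k-2)$ if $k\ge3$, such that $\|q\beta_1\|\cdots\|q\beta_{k-1}\|\ge q^{-w}$ for all large $q$. If \eqref{div} holds, then for almost all $x$ the inequality
\[
\|q\beta_1-\gamma_1\|\cdots\|q\beta_{k-1}-\gamma_{k-1}\|\cdot\|qx-\gamma_k\|<\psi(q)
\]
has infinitely many solutions $q\in\bN$.
\end{thm}

For $k=2$ they also showed that a gain of $(\log q)^2$ over Littlewood's rate persists on Liouville fibres, and that no larger gain does in general. They asked whether the hypothesis on $\bbet$ can be weakened when $k\ge3$.

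The simultaneous theory has since advanced considerably. Lines and hypersurfaces are treated in \cite{CYang,CYu}, and the convergence theory on non-degenerate manifolds in \cite{BDY,CSTY}. Monotonicity has been removed from Gallagher's theorem in \cite{HR}, and from its inhomogeneous version in \cite{TZ}. A proof of the weak inhomogeneous Duffin--Schaeffer conjecture of \cite{CT} is given in \cite{OAI}, and Li, Tan, and Zhou \cite{LTZ} have returned to the inhomogeneous fibre problem.

\subsubsection*{Dual approximation and systems of linear forms}

For $\bq\in\bZ^n$ and $\by\in\bR^m$, put
\[
H(\bq)=\prod_{j\le n}\max(1,|q_j|),\qquad \Pi(\by)=\prod_{i\le m}\|y_i\|.
\]
Given a real $m\times n$ matrix $A$ and a shift $\bgam\in\bR^m$, the general multiplicative problem is to solve
\begin{equation}\label{main}
\Pi(A\bq-\bgam)<\psi(H(\bq))
\end{equation}
with $\bq\in\bZ^n$. For $\bgam=\bzero$ and almost all $A$, it is governed by \eqref{div} with $k=m+n-1$, see \cite{KM,Spr}. Much less is known on fibres once $n\ge2$. Dual approximation on affine subspaces has been studied for the supremum norm \cite{BGGV}, but to our knowledge the basic multiplicative question, posed in \cite{CT19} and again in \cite{CT}, has not been answered in the literature.

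\begin{conj}[Chow--Technau]\label{conj}
Let $k\ge2$ and $\balp\in\bR^{k-1}$. For almost all $x$, there are infinitely many $\bq\in\bZ^k$ with
\[
\|q_1\alpha_1+\cdots+q_{k-1}\alpha_{k-1}+q_kx\|<\frac1{H^+(\bq)(\log H^+(\bq))^k},
\]
where $H^+(\bq)=\prod_j\max(2,|q_j|)$.
\end{conj}

\subsection{Main results}

From now on $m,n\in\bN$ and
\[
k=m+n-1\ge2.
\]
A \emph{fibre} is a line of $m\times n$ matrices
\[
A_x=\begin{pmatrix}B&\bbet\\ \balp&x\end{pmatrix}\qquad(x\in\bR),
\]
in which the row $\balp\in\bR^{n-1}$, the column $\bbet\in\bR^{m-1}$, and the block $B$ are fixed. The simultaneous case is $n=1$, and the dual case is $m=1$. For $Q\ge1$, let $\lambda(Q)$ be the least of the numbers
\[
\|\bh\cdot\balp\|\quad(\bh\in\bZ^{n-1},\ 0<|\bh|\le Q),\qquad
\|\bh\cdot\bbet\|\quad(\bh\in\bZ^{m-1},\ 0<|\bh|\le Q).
\]

\begin{defn}
The fibre is \emph{diophantine} if there exists $w$ such that $\lambda(Q)\ge Q^{-w}$ for all large $Q$. Otherwise it is \emph{Liouville}.
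\end{defn}

There is no bound on $w$, and $B$ plays no part in the definition.

\begin{thm}[One generic entry suffices]\label{thm:main}
Fix a diophantine fibre and any $\bgam\in\bR^m$, and assume \eqref{div}. Then for almost all $x$ the inequality \eqref{main}, with $A=A_x$, has infinitely many solutions $\bq\in\bN^n$.
\end{thm}

Without a shift, the hypothesis on the fibre can be traded for a mild one on $\psi$.

\begin{thm}[Every fibre]\label{thm:every}
Fix any fibre, and let $\bgam=\bzero$. Assume \eqref{div}, and that $\psi(h)\ge h^{-1-1/k}$ for all large $h$. Then for almost all $x$ the inequality \eqref{main}, with $A=A_x$, has infinitely many solutions. In particular, for almost all $x$,
\[
\liminf_{H(\bq)\to\infty}H(\bq)(\log H(\bq))^k\log\log H(\bq)\cdot\Pi(A_x\bq)=0.
\]
\end{thm}

Since $H\le H^+\le2^kH$, the case $m=1$ gives the following.

\begin{cor}
Conjecture \ref{conj} holds.
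\end{cor}

The series in Theorem \ref{thm:main} is the right one, as two zero--one laws show.

\begin{cor}\label{cor:01}
Let $\bgam\in\bR^m$. Each of the following sets has full measure if \eqref{div} holds, and measure zero otherwise.
\begin{enumerate}[(i)]
\item The set of $m\times n$ matrices $A$ for which \eqref{main} has infinitely many solutions.
\item For a diophantine fibre with $m=1$, the set of $x$ for which \eqref{main}, with $A=A_x$, has infinitely many solutions such that $q_n\ne0$.
\end{enumerate}
\end{cor}

On many Liouville fibres the exponent $k$ survives the introduction of a shift.

\begin{thm}\label{thm:Liouville}
Suppose that there exists $w$ such that $\lambda(Q)\ge Q^{-w}$ for arbitrarily large $Q$. Let $\bgam\in\bR^m$. Then, for almost all $x$,
\[
\liminf_{H(\bq)\to\infty}H(\bq)(\log H(\bq))^k\,\Pi(A_x\bq-\bgam)=0.
\]
\end{thm}

If $k=2$ then the hypothesis holds whenever the fixed entry is irrational: take $Q+1$ to be a continued fraction denominator. We thus recover the theorem of \cite{CT} on Liouville fibres, together with its dual.

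Our last result shows that, for row and column matrices, Theorem \ref{thm:main} identifies exactly the fibres on which the fully-inhomogeneous Gallagher theorem holds. It also shows that irrationality alone does not suffice in Theorem \ref{thm:Liouville} once $k\ge3$.

\begin{thm}\label{thm:sharp}
Suppose that $\min(m,n)=1$.
\begin{enumerate}[(i)]
\item For every Liouville fibre there exists $\psi$ satisfying \eqref{div} such that, for almost all $(x,\bgam)$, the inequality \eqref{main} with $A=A_x$ has only finitely many solutions.
\item If $k\ge3$, there is a fibre whose fixed entries, together with $1$, are linearly independent over $\bQ$, and on which the same conclusion holds for $\psi(h)=h^{-1}(\log h)^{-(k-1+c)}$ whenever $c>0$.
\end{enumerate}
\end{thm}

\begin{remark}
The case $n=1$ of Theorem \ref{thm:main} overlaps with the recent work cited above, and we claim no priority for it. All of our results are metric, and none of them decides Littlewood's conjecture for a given pair.
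\end{remark}

\subsection{Key ideas and further results}

The divergence statements all follow from one theorem, which uses the diophantine hypothesis only at the heights where $\psi$ carries its mass. For $\eta>0$, let
\[
\cR_\eta=\{h\in\bN:\lambda(h^\eta)\ge h^{-1/10}\}.
\]

\begin{thm}\label{thm:local}
Fix any fibre, any $\bgam\in\bR^m$, and $\eta\in(0,1/100]$. If
\begin{equation}\label{localdiv}
\sum_{h\in\cR_\eta}\psi(h)(\log h)^{k-1}=\infty,
\end{equation}
then for almost all $x$ the inequality \eqref{main}, with $A=A_x$, has infinitely many solutions $\bq\in\bN^n$.
\end{thm}

Write $\bq=(\bv,r)$ with $r=q_n$. The first $m-1$ rows of $A_x$ place $r$ in a Bohr set, and the last row asks that $rx$ be close to the target $\gamma_m-\balp\cdot\bv$. If $n\ge2$ then each denominator $r$ has many targets, so theorems of Duffin--Schaeffer type do not apply. As in \cite{Cho,CT19,CT}, we use a second moment argument and keep the auxiliary parameters below a small power of $r$. This costs only a constant proportion of the series.

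The difficulty lies with pairs $r=ga$, $r'=gb$ having a common factor $g$. For coprime $b\le a$, the standard overlap estimate gives such pairs relative weight $a^{-2}$, and the sum over $a$ and $b$ diverges logarithmically. The classical remedy is to pass to reduced fractions. In \cite{CT} this becomes a sieve adapted to the shift, with separate arguments for rational, diophantine, and Liouville shifts.

We use no sieve. Instead, either fixed vector supplies an extra factor of about $1/a$. If $n\ge2$, then an overlap forces $b\bv-a\bv'$ to take a single value, which confines $\bv$ to one residue class modulo $a$. If $n=1$, then the condition on $ga$ leaves $a$ arcs available for $g\beta_1$, and the condition on $gb$ excludes nearly all of them. This handles small $a$. For large $a$ we save a power of $r$ by equidistribution in the variable $a$, using the column if $m\ge2$ and the row if $m=1$. The arithmetic nature of $\bgam$ never enters.

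\subsection{Open problems}

We do not know the exact condition on the fibre in Theorem \ref{thm:main} when $m,n\ge2$. It presumably involves $B$. Our argument also does not remove the lower bound on $\psi$ from Theorem \ref{thm:every}.

\subsection{Organisation and notation}

Section \ref{sec:prelim} contains the tools. In Section \ref{sec:main} we prove Theorems \ref{thm:local} and \ref{thm:main}, and Corollary \ref{cor:01}. Theorems \ref{thm:every} and \ref{thm:Liouville} are proved in Section \ref{sec:Liouville}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

We write $\bT=\bR/\bZ$, $\mu$ for Lebesgue measure on $\bT$, $|\cdot|$ for the supremum norm, and $d(r)$ for the number of divisors of $r$. Empty sums are $0$ and empty products are $1$. We put $\log y=\max(1,\ln y)$. Constants implied by $\ll$, $\asymp$, and $O(\cdot)$ depend at most on the dimensions and on $\eta$.

\section{Preliminaries}\label{sec:prelim}

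We shall use the elementary estimates
\begin{equation}\label{hyperbolic}
\begin{aligned}
\#\{\bq\in\bZ^\ell:H(\bq)\le Y\}&\ll Y(\log Y)^{\ell-1},\\
\vol\{\by\in\bT^\ell:\Pi(\by)<z\}&\ll z(\log(1/z))^{\ell-1},
\end{aligned}
\end{equation}
valid for $Y,z>0$. Both follow by induction on $\ell$.

\subsection{Bohr sets}

A \emph{box} in $\bT^\ell$ is a product of arcs.

\begin{lemma}\label{lem:ETK}
Let $\bxi\in\bR^\ell$, $K\ge1$, and $\kappa>0$. Suppose that $\|\bh\cdot\bxi\|\ge\kappa$ for all $\bh\in\bZ^\ell$ with $0<|\bh|\le K$. If $\cI\subset\bR$ is an interval of length $L\ge1$ and $\cB\subseteq\bT^\ell$ is a box, then
\[
\#\{a\in\cI\cap\bZ:a\bxi\in\cB\}=L\vol(\cB)+O\Bigl(\frac LK+\frac{(\log K)^\ell}\kappa\Bigr).
\]
\end{lemma}

\begin{proof}
By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, the error is
\[
\ll1+\frac LK+\sum_{0<|\bh|\le K}\frac1{H(\bh)}\Bigl|\sum_{a\in\cI\cap\bZ}e^{2\pi ia\bh\cdot\bxi}\Bigr|.
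\]
Each geometric sum is $O(1/\kappa)$, and $\kappa\le1/2$.
\end{proof}

The next bound remains useful in short ranges.

\begin{lemma}\label{lem:short}
Let $N$ be large and $1\le K\le N^{1/100}$. Suppose that $\|j\xi\|\ge N^{-1/4}$ for $1\le j\le K$. If $L\ge1$, $0<\Delta\le LN^{-3/5}$, and $c\in\bR$, then
\[
\#\{a\in\bZ:0\le a\le2L,\ \|a\xi-c\|<\Delta\}\le1+O(L\Delta+L/K).
\]
\end{lemma}

\begin{proof}
If $L\le N^{1/3}$ then $2\Delta<N^{-1/4}$. Any two solutions therefore differ by more than $K$, and there are at most $1+2L/K$ of them. If $L>N^{1/3}$, apply Lemma \ref{lem:ETK} and note that $N^{1/4}\log N\ll L/K$.
\end{proof}

\subsection{Measure theory}

For $r\in\bN$, $\theta\in\bR$, and $0<\rho<1/2$, the set
\[
\cE(r,\theta,\rho)=\{x\in\bT:\|rx+\theta\|<\rho\}
\]
has measure $2\rho$ and period $1/r$. Hence, for any arc $\cI$,
\begin{equation}\label{equi}
\mu(\cE(r,\theta,\rho)\cap\cI)=2\rho\,(\mu(\cI)+O(1/r)).
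\end{equation}
The following overlap estimate is standard.

\begin{lemma}\label{lem:overlap}
Let $\cE=\cE(r,\theta,\rho)$ and $\cE'=\cE(r',\theta',\rho')$. Write $g=\gcd(r,r')$, $r=ga$, $r'=gb$, and $\Delta=b\rho+a\rho'$. Then $\cE\cap\cE'$ is empty unless $\|b\theta-a\theta'\|<\Delta$, and in any case
\[
\mu(\cE\cap\cE')\le8\rho\rho'+2\min(\rho/a,\rho'/b).
\]
\end{lemma}

\begin{proof}
Lift both sets to $\bR$. The component intervals centred at $(p-\theta)/r$ and $(p'-\theta')/r'$ meet if and only if
\[
|(bp-ap')-(b\theta-a\theta')|<\Delta.
\]
This proves the first assertion, and leaves at most $2\Delta+1$ values for the integer $bp-ap'$. Each value arises from exactly $g$ pairs $(p,p')$ modulo $(r,r')\bZ$, and each pair contributes at most $2\min(\rho/r,\rho'/r')$. Finally, $\Delta\min(\rho/a,\rho'/b)\le2\rho\rho'$.
\end{proof}

To obtain full measure we use a form of a principle of Beresnevich, Hauke, and Velani \cite{BHaV}.

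\begin{lemma}\label{lem:full}
Let $\cG(1)\subseteq\cG(2)\subseteq\cdots$ be finite sets with union $\cG$, and let $\cE_\bq\subseteq\bT$ be measurable for $\bq\in\cG$. Suppose that $M(X)=\sum_{\bq\in\cG(X)}\mu(\cE_\bq)$ tends to infinity, that
\[
\sum_{\bq,\bq'\in\cG(X)}\mu(\cE_\bq\cap\cE_{\bq'})\ll M(X)^2
\]
for large $X$, and that $M(X)^{-1}\sum_{\bq\in\cG(X)}\mu(\cE_\bq\cap\cI)\to\mu(\cI)$ for every arc $\cI$. Then almost every $x$ lies in infinitely many of the $\cE_\bq$.
\end{lemma}

\begin{proof}
The functions $F_X=M(X)^{-1}\sum_{\bq\in\cG(X)}1_{\cE_\bq}$ are bounded in $L^2$, and $\int F_Xf\to\int f$ for step functions $f$. By density, this limit holds for all $f\in L^2$. Let $\cZ$ be the set of points lying in no $\cE_\bq$ with $\bq\notin\cG(Y)$, for a given $Y$. Then
\[
\mu(\cZ)=\lim_{X\to\infty}\int_\cZ F_X\le\lim_{X\to\infty}\frac{M(Y)}{M(X)}=0.\qedhere
\]
\end{proof}

\section{A fibre theorem for systems of linear forms}\label{sec:main}

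In this section we prove Theorem \ref{thm:local}. By periodicity we may take $x\in\bT$.

\subsection{Notation and reduction steps}

Let $J_0$ be large in terms of $k$ and $\eta$. Let $\cJ$ be the set of integers $J\ge J_0$ for which $[2^J,2^{J+1})$ meets $\cR_\eta$. Since $\lambda$ is non-increasing,
\begin{equation}\label{regular}
\lambda(N^\eta)\ge(2N)^{-1/10}\ge N^{-1/9}\qquad(N=2^J,\ J\in\cJ).
\end{equation}
Put $\sigma_J=\min(1,2^J\psi(2^J))$. From \eqref{localdiv} and the monotonicity of $\psi$ we get
\begin{equation}\label{sigmadiv}
\sum_{J\in\cJ}\sigma_JJ^{k-1}=\infty.
\end{equation}

Set $\eps=\eta/(1000k^3)$. A \emph{type} is a triple $\tau=(J,\bs,\bu)\in\cJ\times\bZ^{n-1}\times\bZ^{m-1}$ with
\[
\eps J\le s_j\le2\eps J\quad(j<n),\qquad 3k\eps J\le u_i\le6k\eps J\quad(i<m).
\]
There are $\asymp J^{k-1}$ types with a given $J\in\cJ$. To each type we attach the quantities
\begin{gather*}
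N=2^J,\qquad V=\prod_{j<n}2^{s_j},\qquad\delta=\prod_{i<m}2^{-u_i},\\
R=\frac N{2^nV},\qquad\rho=\frac{\sigma_J}{N\delta},\qquad T=N^{\eta/4}.
\end{gather*}
Then $R$ is a power of $2$, and
\begin{equation}\label{sizes}
V\le N^{\eta/1000},\qquad\delta^{-k}\le N^{\eta/100},\qquad N^{9/10}\le R\le N,\qquad\rho\le N^{-9/10}.
\end{equation}
Moreover,
\begin{equation}\label{thin}
V\delta\le N^{-\eps}\qquad\text{if }m\ge2.
\end{equation}

For $\bv\in\bZ^{n-1}$, write $\theta_\bv=\balp\cdot\bv-\gamma_m$. Consider the $V$ vectors with $2^{s_j}\le v_j<2^{s_j+1}$ for all $j<n$. Their entries are at most $N^{\eta/100}$, and if $n=1$ there is just the empty vector. When $m\ge2$, let $\cV_\tau$ be the set of all of them. When $m=1$, let $\cV_\tau$ be the set of those which satisfy
\begin{equation}\label{nonres}
\|j\theta_\bv\|\ge N^{-1/5}\qquad(1\le j\le T).
\end{equation}
This discards at most one vector. Indeed, if \eqref{nonres} fails for $(\bv,j)$ and for $(\bv',j')$, then
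\[
\|jj'(\bv-\bv')\cdot\balp\|<2TN^{-1/5}<N^{-1/9},\qquad|jj'(\bv-\bv')|\le N^\eta,
\]
so $\bv=\bv'$ by \eqref{regular}. Since $m=1$ forces $n\ge2$ and $V\ge2$, we always have $V/2\le\#\cV_\tau\le V$.

Let $\cG_\tau$ be the set of $\bq=(\bv,r)\in\cV_\tau\times\bN$ such that $R\le r<2R$ and
\begin{equation}\label{Bohr}
(B\bv)_i+r\beta_i-\gamma_i\in[2^{-u_i-1},2^{-u_i})+\bZ\qquad(i<m).
\end{equation}
A vector $\bq\in\cG_\tau$ determines $\bs$, $R$, and $\bu$, so the sets $\cG_\tau$ are pairwise disjoint. We may therefore define
\[
\cE_\bq=\cE(r,\theta_\bv,\rho)\qquad(\bq\in\cG_\tau).
\]
If $x\in\cE_\bq$, then $H(\bq)\le2^nVR=N$ and
\[
\Pi(A_x\bq-\bgam)<\delta\rho\le\psi(N)\le\psi(H(\bq)).
\]
Let $\cG(X)$ be the union of the $\cG_\tau$ with $J\le X$. Theorem \ref{thm:local} will follow once we verify the three hypotheses of Lemma \ref{lem:full}.

\subsection{Divergence of the series}

\begin{lemma}\label{lem:count}
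Let $\tau$ be a type, let $\bv\in\cV_\tau$, and let $a\le T$ be a positive integer. Then
\[
\#\{r:(\bv,r)\in\cG_\tau,\ a\mid r\}\asymp R\delta/a.
\]
\end{lemma}

\begin{proof}
This is clear if $m=1$. Otherwise write $r=ga$, so that \eqref{Bohr} asks for $g(a\bbet)$ to lie in a box of volume $2^{1-m}\delta$. By \eqref{regular}, Lemma \ref{lem:ETK} applies with $\bxi=a\bbet$, $K=N^{\eta/2}$, $\kappa=N^{-1/9}$, and $L=R/a$. By \eqref{sizes}, its error term is $o(L\delta)$ as $N\to\infty$.
\end{proof}

Taking $a=1$ gives
\begin{equation}\label{mass}
\#\cG_\tau\asymp VR\delta,\qquad M_\tau:=\sum_{\bq\in\cG_\tau}\mu(\cE_\bq)\asymp\rho VR\delta\asymp\sigma_J.
\end{equation}
Thus $M(X)=\sum_{\tau:\,J\le X}M_\tau$ tends to infinity, by \eqref{sigmadiv}. Only finitely many of our vectors $\bq$ have $r$ below any given bound, so \eqref{equi} now yields the third hypothesis of Lemma \ref{lem:full}. It remains to prove the second.

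\subsection{Overlap estimates and the small-GCD regime}

Fix $X$. For $\bq=(\bv,r)$ and $\bq'=(\bv',r')$ in $\cG(X)$, we mark with a prime the quantities attached to the type $\tau'$ of $\bq'$, and we write
\[
g=\gcd(r,r'),\qquad r=ga,\qquad r'=gb.
\]
Call $(\bq,\bq')$ a \emph{close pair} if $r'\le r$ and
\begin{equation}\label{close}
\|b\theta_\bv-a\theta_{\bv'}\|<b\rho+a\rho'.
\end{equation}
The case $\bq=\bq'$ is allowed. The \emph{weight} of the pair is
\begin{equation}\label{weight}
\min(\rho/a,\rho'/b)\le g\min(\rho/R,\rho'/R').
\end{equation}

\begin{prop}\label{prop}
For each type $\tau$ with $J\le X$, the close pairs with $\bq\in\cG_\tau$ have total weight $O(M_\tau+M_\tau M(X))$.
\end{prop}

By Lemma \ref{lem:overlap} and symmetry, this implies that
\[
\sum_{\bq,\bq'\in\cG(X)}\mu(\cE_\bq\cap\cE_{\bq'})\ll M(X)^2+M(X),
\]
which completes the proof of Theorem \ref{thm:local}.

To prove the proposition, fix $\tau$. As $r'\le r$, we have $R'\le R$, so $N'\le N^{10/9}$ by \eqref{sizes}. Hence only $O((\log N)^k)$ types $\tau'$ occur, and for each of them $V'\le N^{\eta/100}$. It follows that we may ignore any contribution which, for each $\tau'$, is smaller than $M_\tau$ by a fixed power of $N$.

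Types with $N'<N^{2/3}$ are of this kind. Since $\sum_{r'<2R'}\gcd(r,r')\le2R'd(r)$, the bound \eqref{weight} and the divisor bound show that each contributes
\[
\ll\sum_{\bq\in\cG_\tau}\frac\rho RV'R'd(r)\ll M_\tau\frac{N'N^{1/100}}R\ll M_\tau N^{-1/5}.
\]
From now on we consider only pairs with
\begin{equation}\label{comparable}
N^{2/3}\le N'\le N^{10/9}.
\end{equation}

In the rest of this subsection we treat the pairs with $a>T$. For these, $g<2R/T$.

\begin{lemma}\label{lem:column}
Let $m\ge2$. For each $\tau'$ satisfying \eqref{comparable}, the close pairs in $\cG_\tau\times\cG_{\tau'}$ with $a>T$ have total weight $O(M_\tau N^{-\eps/2})$.
\end{lemma}

\begin{proof}
Call a positive integer $g<2R/T$ \emph{bad} if
\begin{equation}\label{bad}
\|g\,\bh\cdot\bbet\|<gT^{1/2}/R
\end{equation}
for some $\bh\in\bZ^{m-1}$ with $0<|\bh|\le1/\delta$, and \emph{good} otherwise.

Fix such an $\bh$ and a range $G\le g<2G$, where $1\le G<2R/T$. By \eqref{regular} and \eqref{sizes}, Lemma \ref{lem:short} applies with
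\[
\xi=\bh\cdot\bbet,\qquad K=T,\qquad L=G,\qquad c=0,\qquad\Delta=2GT^{1/2}/R\le4T^{-1/2}.
\]
The term $1$ in that lemma is used up by the solution $0$. Therefore \eqref{bad} has $O(GT^{-1/2})$ solutions in our range. Summing over dyadic ranges and over $\bh$, we obtain
\begin{equation}\label{badsum}
\sum_{g\text{ bad}}\frac1g\ll\delta^{1-k}N^{-\eta/8}\log N\ll\delta N^{-\eta/10}.
\end{equation}

Let $D(g)$ and $D'(g)$ count the elements of $\cG_\tau$ and of $\cG_{\tau'}$ whose last coordinate is divisible by $g$. By \eqref{weight}, the total weight is at most
\[
\frac\rho R\sum_{g<2R/T}gD(g)D'(g).
\]
For bad $g$ we use $D(g)\le2VR/g$ and $D'(g)\le2V'R/g$. By \eqref{badsum}, these $g$ contribute
\[
\ll\rho VR\,V'\delta N^{-\eta/10}\ll M_\tau N^{-\eta/20}.
\]
For good $g$, apply Lemma \ref{lem:ETK} for each $\bv$, with $\bxi=g\bbet$, $K=1/\delta$, $\kappa=gT^{1/2}/R$, and $L=R/g$. This gives
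\[
D(g)\ll\frac{VR}g\bigl(\delta+T^{-1/2}(\log N)^k\bigr)\ll\frac{VR\delta}g.
\]
Hence the good $g$ contribute
\[
\ll\frac{M_\tau}R\sum_{\bq'\in\cG_{\tau'}}d(r')\ll M_\tau V'\delta'N^{\eps/6}\ll M_\tau N^{-\eps/2},
\]
by \eqref{mass}, \eqref{thin}, \eqref{comparable}, and the divisor bound.
\end{proof}

\begin{lemma}\label{lem:row}
Let $m=1$. For each $\tau'$ satisfying \eqref{comparable}, the close pairs in $\cG_\tau\times\cG_{\tau'}$ with $a>T$ have total weight $O(M_\tau M_{\tau'}+M_\tau N^{-\eta/10})$.
\end{lemma}

\begin{proof}
Here $\delta=\delta'=1$, so $\rho,\rho'\le N^{-2/3}$. Fix $\bv$, $\bv'$, $g<2R/T$, and $b<2R'/g$. Put
\[
K=N^{\eta/6},\qquad L=R/g,\qquad\Delta=2(R'\rho+R\rho')/g.
\]
Then $L>T/2\ge K$ and $\Delta\le4LN^{-2/3}\le LN^{-3/5}$. By \eqref{nonres} for $\tau'$, together with \eqref{comparable}, we have $\|j\theta_{\bv'}\|\ge N^{-1/4}$ for $1\le j\le K$. A close pair has $a<2L$ and $\|a\theta_{\bv'}-b\theta_\bv\|<\Delta$. By Lemma \ref{lem:short}, there are $O(L\Delta+L/K)$ possible values of $a$.

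Let $W=g\min(\rho/R,\rho'/R')$, so that $W\Delta\le4\rho\rho'$ and $W\le g\rho/R$. By \eqref{weight}, the total weight is
\[
\ll VV'\sum_{g<2R}\frac{R'}g\cdot\frac Rg\Bigl(\rho\rho'+\frac{g\rho}{RK}\Bigr)\ll M_\tau M_{\tau'}+M_\tau\frac{V'\log N}K.
\]
As $V'\le N^{\eta/100}$, the lemma follows.
\end{proof}

After summing over $\tau'$, both bounds are acceptable for Proposition \ref{prop}.

\subsection{Large GCDs}

We are left with $b\le a\le T$. The divisibility $a\mid r$ saves one factor of $a$. The next lemma saves a second, and it counts all types $\tau'$ at once.

\begin{lemma}\label{lem:key}
Let $b\le a\le T$ be coprime positive integers. The number of close pairs with $\bq\in\cG_\tau$ and $r'/r=b/a$, subject to \eqref{comparable}, is
\[
\ll\frac{VR\delta}a\Bigl(\frac1a+N^{-\eps}\Bigr).
\]
\end{lemma}

\begin{proof}
\underline{Case 1: $n\ge2$.} The right hand side of \eqref{close} is less than $N^{-1/2}$, by \eqref{sizes} and \eqref{comparable}. Thus the vector $\bc=b\bv-a\bv'$ satisfies
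\[
\|\bc\cdot\balp-(b-a)\gamma_m\|<N^{-1/2},\qquad|\bc|\le N^{\eta/2}.
\]
The difference of two distinct such vectors would violate \eqref{regular}, so $\bc$ is the same for all of the pairs being counted. This has two consequences. First, $\bq$ determines $\bq'$. Second, $bv_1\equiv c_1\pmod a$, so $v_1$ lies in a fixed residue class modulo $a$. Since $v_1$ runs over $2^{s_1}\ge N^\eps$ consecutive integers, there are at most $V(a^{-1}+N^{-\eps})$ choices for $\bv$. For each, Lemma \ref{lem:count} allows $O(R\delta/a)$ choices for $r$.

\underline{Case 2: $n=1$.} Now $m\ge2$ and $V=1$, and the pair is determined by $g\in[R/a,2R/a)$. The condition \eqref{Bohr} for $r=ga$ and $i=1$ says that $g\beta_1$ lies, modulo $1$, in one of the arcs
\[
y+\frac ja+\Bigl[0,\frac{2^{-u_1-1}}a\Bigr)\qquad(0\le j<a),
\]
where $y=(\gamma_1+2^{-u_1-1})/a$. The same condition for $r'=gb$ gives $\|gb\beta_1-\gamma_1\|\le N^{-\eps}$, whatever the type $\tau'$. As $b\le a$, the index $j$ must therefore satisfy
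\[
\|by+bj/a-\gamma_1\|\le2N^{-\eps}.
\]
Since $\gcd(a,b)=1$, at most $1+4aN^{-\eps}$ indices do so.

Fix one of them, and put $\bxi=(\beta_1,a\beta_2,\ldots,a\beta_{m-1})$. Then $g\bxi$ lies in a box of volume $2^{1-m}\delta/a$. By \eqref{regular}, Lemma \ref{lem:ETK} applies with $K=N^{\eta/2}$, $\kappa=N^{-1/9}$, and $L=R/a$. Since $1/K\le\delta/a$ and $L\delta/a\ge N^{1/2}$, there are $O(R\delta/a^2)$ values of $g$. Summing over $j$ completes the proof.
\end{proof}

Each pair in Lemma \ref{lem:key} has weight at most $\rho/a$, and there are at most $a$ values of $b$. By \eqref{mass}, the close pairs with $a\le T$ have total weight
\[
\ll M_\tau\sum_{a\le T}\Bigl(\frac1{a^2}+\frac{N^{-\eps}}a\Bigr)\ll M_\tau.
\]
This proves Proposition \ref{prop}, and with it Theorem \ref{thm:local}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\lambda(Q)\ge Q^{-w}$ for all large $Q$, where $w\ge1$. With $\eta=1/(100w)$, the set $\cR_\eta$ contains every large integer. Hence \eqref{div} implies \eqref{localdiv}.
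\end{proof}

\subsection{A convergence statement}

We now prove Corollary \ref{cor:01}. Almost all $(\balp,\bbet)$ define diophantine fibres, by the Borel--Cantelli lemma. The divergence cases therefore follow from Theorem \ref{thm:main} and Fubini's theorem.

Suppose that the series in \eqref{div} converges. On replacing $\psi(h)$ by $\max(\psi(h),h^{-2})$, we may assume that $\psi(h)\ge h^{-2}$. The point $A\bq-\bgam$ is uniformly distributed on $\bT^m$ if $\bq\ne\bzero$ and $A$ is uniform on $[0,1]^{mn}$. The same is true if $m=1$, $q_n\ne0$, and $A=A_x$ with $x$ uniform on $[0,1]$. In either setting, \eqref{hyperbolic} bounds the expected number of solutions with $2^J\le H(\bq)<2^{J+1}$ by
\[
O\bigl(2^J\psi(2^J)(J+1)^{k-1}\bigr).
\]
This is summable over $J$, so almost surely there are only finitely many solutions. \qed

\section{Liouville fibres}\label{sec:Liouville}

\subsection{The homogeneous case}

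\begin{proof}[Proof of Theorem \ref{thm:every}]
By Theorem \ref{thm:main}, we may assume that the fibre is Liouville. Then $\lambda(Q)<Q^{-k^3}$ for arbitrarily large integers $Q$. For each such $Q$ we construct a non-zero solution that is valid for every $x$.

Suppose first that $\|\bh\cdot\balp\|<Q^{-k^3}$, where $0<|\bh|\le Q$. The vector $\bq=(\bh,0)$ has $H(\bq)\le Q^{k-1}$, and
\[
\Pi(A_x\bq)<Q^{-k^3}\le\psi(Q^{k-1})\le\psi(H(\bq)).
\]

Suppose instead that $\|\bh\cdot\bbet\|<Q^{-k^3}$, where $0<|\bh|\le Q$. We use a simple transference argument. Put $\ell=m-1\le k-1$ and $Y=Q^{k^2}$, and relabel so that $h_\ell\ne0$. Dirichlet's theorem provides $1\le r_0\le Y^{\ell-1}$ with $\|r_0\beta_i\|\le1/Y$ for all $i<\ell$. Let $r=r_0|h_\ell|$, which is at most $Z:=QY^{\ell-1}$. Then $\|r\beta_i\|\le Q/Y$ for $i<\ell$, while
\[
\|r\beta_\ell\|\le r_0\|\bh\cdot\bbet\|+\sum_{i<\ell}|h_i|\cdot\|r_0\beta_i\|\le\frac{\ell Q}Y.
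\]
Hence $\bq=(\bzero,r)$ satisfies
\[
Z^{1+1/k}\,\Pi(A_x\bq)\le k^kQ^{k+1}Y^{-1+(\ell-1)/k}\le k^kQ^{k+1}Y^{-2/k}=k^kQ^{1-k}.
\]
For large $Q$ it follows that $\Pi(A_x\bq)<Z^{-1-1/k}\le\psi(Z)\le\psi(H(\bq))$.

In both cases $\Pi(A_x\bq)\to0$ as $Q\to\infty$. Either we obtain infinitely many distinct solutions, or one of them has $\Pi(A_x\bq)=0$, and then all of its multiples are solutions.

For the last assertion of the theorem, take $\psi(h)^{-1}=jh(\log h)^k\log\log h$ for each $j\in\bN$.
\end{proof}

\subsection{Arbitrary shifts}

\begin{proof}[Proof of Theorem \ref{thm:Liouville}]
We may assume that $w\ge1$. Put $\eta=1/(100w)$. If $\lambda(Q)\ge Q^{-w}$ and $Q^{10w}\le h\le Q^{100w}$, then
\[
\lambda(h^\eta)\ge\lambda(Q)\ge Q^{-w}\ge h^{-1/10},
\]
so $h\in\cR_\eta$. For large $Q$, the sum of $1/(h\log h)$ over this range exceeds $1$, and there are infinitely many disjoint such ranges. Thus \eqref{localdiv} holds for $\psi(h)^{-1}=jh(\log h)^k$, for every $j\in\bN$. Now apply Theorem \ref{thm:local}.
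\end{proof}

\section{Obstructions on Liouville fibres}\label{sec:sharp}

In this section $\min(m,n)=1$. The point is that a very accurate linear relation of height $Q$ turns one factor $\log N$ in the expected measure into $\log Q$.

\begin{lemma}\label{lem:obstruction}
Let $2\le Q\le N$ and $N^{-2}\le z\le N^{-1}$, and suppose that $\lambda(Q)\le N^{-3}$. The set of $(x,\bgam)\in[0,1]^{m+1}$ such that $\Pi(A_x\bq-\bgam)<z$ for some $\bq$ with $H(\bq)\le N$ has measure
\[
\ll Q^{-1}+Nz(\log N)^{k-2}\log Q.
\]
\end{lemma}

\begin{proof}
Let $\bh$ attain the minimum defining $\lambda(Q)$.

\underline{Case 1: $m=1$.} Let $(\bv,r)$ be a solution. Among the indices with $h_j\ne0$, choose $j$ to minimise $|v_j/h_j|$, and let $t$ be $v_j/h_j$ rounded towards zero. Put $\bv^*=\bv-t\bh$. Then $|t|\le N$, $|v_j^*|\le Q$, and $|v_i^*|\le2|v_i|$ for all $i$. Moreover,
\[
\|\balp\cdot\bv^*+rx-\gamma_1\|<z+N^{-2}\le2z.
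\]
The vector $(\bv^*,r)\in\bZ^k$ has height at most $2^kN$, and one of its coordinates is at most $Q$ in absolute value. By \eqref{hyperbolic}, there are $O(N(\log N)^{k-2}\log Q)$ such vectors. Each accounts for a set of $(x,\gamma_1)$ of measure at most $4z$.

\underline{Case 2: $n=1$.} Outside a set of measure at most $4/Q$ we have $\|h_1\gamma_1+\cdots+h_{k-1}\gamma_{k-1}\|\ge2/Q$. For such $\bgam$ and for $|r|\le N$,
\[
\sum_{i<k}|h_i|\cdot\|r\beta_i-\gamma_i\|\ge\frac2Q-\frac1{N^2}\ge\frac1Q.
\]
Hence $\by=A_xr-\bgam$ has a coordinate with $\|y_i\|\ge1/(kQ^2)$. Applying \eqref{hyperbolic} in the other coordinates and integrating over $y_i$, we find that the points $\by\in\bT^k$ with this property and with $\Pi(\by)<z$ have volume $O(z(\log N)^{k-2}\log Q)$. For fixed $x$ and $r$, the point $\by$ is uniformly distributed as $\bgam$ varies. It remains to sum over $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
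(i) As the fibre is Liouville, we can choose large numbers $Q_i\ge2^i$ such that $N_i=Q_i^{i^2}$ satisfies
\[
\lambda(Q_i)\le N_i^{-3},\qquad N_{i+1}\ge2N_i\qquad(i\in\bN).
\]
Put $N_0=0$, and define
\[
\psi(h)=\frac1{N_i(\log N_i)^{k-1}}\qquad(N_{i-1}<h\le N_i).
\]
This function is non-increasing, and each range contributes $\gg1$ to the series in \eqref{div}. By Lemma \ref{lem:obstruction}, the set of $(x,\bgam)\in[0,1]^{m+1}$ admitting a solution of \eqref{main} with $N_{i-1}<H(\bq)\le N_i$ has measure
\[
\ll\frac1{Q_i}+\frac{\log Q_i}{\log N_i}\ll\frac1{i^2}.
\]
The Borel--Cantelli lemma and periodicity finish the proof.

(ii) By a theorem of Khintchine \cite{Khi}, see also \cite[Chapter V]{Cas}, there exist $\xi_1,\xi_2$ with $1,\xi_1,\xi_2$ linearly independent over $\bQ$ such that
\[
\min_{0<|\bh|\le Q}\|h_1\xi_1+h_2\xi_2\|<e^{-Q}
\]
for all large integers $Q$. Extend these to $k-1$ numbers, preserving linear independence, and use them as the fixed entries. Then $\lambda(Q)<e^{-Q}$ for all large integers $Q$. For large $J$, apply Lemma \ref{lem:obstruction} with $N=2^{J+1}$, $Q=J^2$, and $z=\psi(2^J)$. The set of $(x,\bgam)\in[0,1]^{m+1}$ admitting a solution with $2^J\le H(\bq)<2^{J+1}$ has measure
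\[
\ll J^{-2}+J^{-1-c}\log J.
\]
This is summable, so the Borel--Cantelli lemma applies once more.
\end{proof}

\end{document}
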